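\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{recall}[thm]{Recall}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}\newcommand{\bS}{\mathbb S}\newcommand{\bv}{\mathbf v}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cY}{\mathcal Y}
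\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\Hck}{\mathrm{Hck}}
\newcommand{\tHck}{\widetilde{\mathrm{Hck}}}
\newcommand{\Bun}{\mathrm{Bun}}\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\Shv}{\mathrm{Shv}}\newcommand{\Disk}{\mathrm{Disk}}
\newcommand{\Cell}{\mathrm{Cell}}\newcommand{\Celld}{\mathrm{Cell}_{\mathrm{div}}}
\newcommand{\Poly}{\mathrm{Poly}}\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\Top}{\mathrm{Top}}\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Prl}{\mathcal P\mathrm r^{\mathrm L}}
\newcommand{\Cat}{\widehat{\mathcal C\mathrm{at}}_\infty}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\ev}{\mathrm{ev}}\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}\newcommand{\glob}{\mathrm{glob}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

\title{An $O(3)$-equivariant fusion-convolution product\\ on the affine Grassmannian}
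\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected complex reductive group. Nocera showed that convolution on the spherical Hecke category of $G$ extends to an $\E_3$-monoidal structure. We extend it to an algebra structure over the operad of all open embeddings of $3$-disks, that is, to an $O(3)$-equivariant $\E_3$-structure. The coefficients may be any presentably symmetric monoidal stable $\infty$-category, spectra included. We also prove that the dimension is optimal: unless the group or the coefficients are trivial, this $\E_3$-structure does not extend to an $\E_4$-structure. The rotations which are invisible on the affine Grassmannian come from the stack of $G$-bundles on $\mathbb P^1$, placed at the origin of $\R^3$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}

Let $G$ be a connected complex reductive group. By the main theorem of \cite{Noc}, convolution on the spherical Hecke category of $G$ extends to an $\E_3$-monoidal structure. Such a structure multiplies objects along configurations of \emph{framed} disks of dimension $3$. We show that the framings can be discarded, and that the dimension cannot be raised.

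\begin{defin}[Spherical Hecke category]\label{def-sph}
Write $G_\cO=G(\C[[z]])$ and $\Gr=G(\C(\!(z)\!))/G_\cO$. Fix a real form $G_\R$, for instance the compact one, and a faithful representation $\rho:G_\R\to \mathrm{GL}_{n,\R}$. Let $\Gr^{(N)}\subset\Gr$ be the projective variety of classes $[g]$ such that $\rho(g)^{\pm1}$ have poles of order at most $N$, with its complex topology. For a presentably symmetric monoidal stable $\infty$-category $\cE$, put
\[
\Sph(G;\cE)=\colim_N\ \mathrm{Cons}_{G_\cO}(\Gr^{(N)};\cE).
\]
The terms are the $\infty$-categories of equivariant $\cE$-valued sheaves, constructible for the orbit stratification. The colimit is taken along pushforwards in $\Prl_\cE=\mathrm{Mod}_\cE(\Prl)$.
\end{defin}

\begin{notation}
Let $\Disk_3$ be the $\infty$-operad whose $n$-ary operations are all open embeddings $\coprod_n\R^3\to\R^3$. This is the operad $B\Top(3)^\otimes$ of \cite[\S5.4.2]{HA}. Since $O(3)\simeq\Top(3)$ \cite{Hat}, a $\Disk_3$-algebra is a homotopy fixed point for the action of $O(3)$ on $\E_3$-algebras. In particular it is an algebra over $\E_3\rtimes SO(3)$, often called a framed $\E_3$-algebra.
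\end{notation}

\begin{thm}[Main result, \S\ref{sec-main}]\label{main}
There is an object
\[
\Sph(G;\cE)^\otimes\in\mathrm{Alg}_{\Disk_3}(\Prl_\cE)
\]
with underlying $\infty$-category $\Sph(G;\cE)$. It is obtained by $-\otimes\cE$ from the case $\cE=\Sp$, where it has the following properties.
\begin{enumerate}
\item Its restriction to $\E_1$ is the convolution monoidal structure.
\item On sheaves with bounded support, the operations of the transverse copy of $\E_2$ are given by fusion, that is, by nearby cycles of external products on the Beilinson--Drinfeld Grassmannian.
\item The Radon transform identifies $\Sph(G;\Sp)$ with sheaves on $\Bun_G(\mathbb P^1)$, and the action of $O(3)$ with the one induced by its action on $\mathbb P^1(\C)=S^2$. The subgroup $SO(2)$ acts by loop rotation.
\end{enumerate}
\end{thm}

The real form is used only to let orientation-reversing maps of $S^2$ act on $G$-bundles.

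\begin{thm}[Sharpness, \S\ref{sec-sharp}]\label{sharp}
Suppose that $G\neq1$ and $\cE\neq0$. Then the $\E_3$-monoidal $\infty$-category underlying $\Sph(G;\cE)^\otimes$ is not the restriction of an $\E_4$-monoidal $\infty$-category.
\end{thm}

\begin{cor}[\S\ref{sec-sharp}]\label{small}
Suppose that the compact objects of $\cE$ include the unit and are closed under tensor product. Then the small category $\Sph(G;\cE)^{\mathrm{loc.c}}$ of sheaves with bounded support and compact stalks, and its Ind-completion $\Sph(G;\cE)^{\mathrm{ren}}$, are $\Disk_3$-monoidal. If $G\ne1$ and $\cE\ne0$, neither of the underlying $\E_3$-structures extends to $\E_4$.
\end{cor}

\begin{rem}
By \cite{AF}, Theorem \ref{main} defines the factorization homology $\int_M\Sph(G;\cE)$ of every topological $3$-manifold $M$, orientable or not, with an action of the full homeomorphism group of $M$. An $\E_3$-structure only gives invariants of framed manifolds.
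\end{rem}

\subsection{Motivation: the missing rotations}

Fusion is due to Beilinson and Drinfeld, and yields the commutativity constraint of \cite{MV}. The observation that fusion and convolution together form an $\E_3$-structure is attributed to Lurie in \cite[\S17.1]{BZSV}. The three directions do not play the same role: two come from a curve, and the third from composing Hecke modifications. The evident symmetry is therefore rotation of the curve, and \cite[\S17.1]{BZSV} describes the outcome as an $SO(2)$-fixed $\E_3$-structure.

There are two reasons to expect more. First, over a field of characteristic zero, the derived Satake equivalence \cite{BF,AG} describes the spherical Hecke category by sheaves on the stack of local systems on $S^2$ for the dual group. All symmetries of $S^2$ act on this stack, cf.\ \cite{BZFN}. Campbell and Raskin \cite{CR} made the equivalence factorizable and monoidal, but this structure still distinguishes the curve from the third direction. Second, Kapustin and Witten \cite{KW} interpret Hecke modifications as singular monopoles in three dimensions.

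We know of no earlier construction, on the automorphic side, of the remaining rotations together with their compatibility with the product. Ours uses neither the dual group nor monopoles. Likewise, Theorem \ref{sharp} is expected in characteristic zero, where the $\E_3$-structure should induce a nonzero shifted Poisson bracket on the dual side \cite[\S17]{BZSV}. Our obstruction works for all coefficients.

\begin{rem}[Relation with \cite{Noc}]
We follow \cite{Noc} in building an algebra in correspondences, passing to sheaves, and specializing to a point. We do not use its results, so restriction along $\E_3\to\Disk_3$ gives an independent proof of its main theorem. Property (2) establishes, for our structure, the link with nearby cycles asked about in its introduction. We do not compare the higher coherence data of the two constructions, and we do not prove an $O(3)$-equivariant derived Satake equivalence.
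\end{rem}

\subsection{Outline of the work}

Write $\R^3\setminus0=\mathbb P^1(\C)\times\R_{>0}$. Fusion along the spheres and convolution along the rays make the spherical Hecke category a factorization algebra on $\R^3\setminus 0$, and this description is invariant under $O(3)$. To extend a factorization algebra across a cone point one needs a pointed module, cf.\ \cite{AFT}. We take sheaves on $\Bun_G(\mathbb P^1)$, pointed by the trivial bundle. This module is free of rank one, so the extension is locally constant \emph{also at the origin}. Finally, an $O(3)$-equivariant locally constant factorization algebra on $\R^3$ is a $\Disk_3$-algebra.

The body of the paper makes this precise. In \emph{Section \ref{sec-2}} we define an operad $\Cell$ of families of balls and boxes in $\R^3$, and a $\Cell$-algebra of sheaves on Hecke stacks. In \emph{Section \ref{sec-3}} we prove freeness of the module over the sphere spectrum. In \emph{Section \ref{sec-4}} we make the algebra locally constant by passing to concordance classes, and we prove the main results. Appendices \ref{app-A} and \ref{app-B} contain the facts needed about sheaves and operads.

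\section{Convolution over three-dimensional space}\label{sec-2}

Stacks are topological stacks in the sense of Appendix \ref{app-A}, that is, sheaves of groupoids on test spaces $Y$. Moduli problems are tacitly sheafified. Until \S\ref{sec-main}, sheaves take values in spectra.

\begin{notation}
Let $X=\mathbb P^1_\C$, with coordinate $z$. Identify $X(\C)$ with $S^2\subset\R^3$, and let $\D=\{|z|<1\}$. Write $C(Y)$ for the ring of continuous complex functions on $Y$, and $X_Y=\mathbb P^1_{C(Y)}$. Let $\Tors(Z)$ be the groupoid of $G$-torsors on a scheme $Z$, and let $\Bun$ be the stack $Y\mapsto\Tors(X_Y)$.

Let $\Gamma=\mathrm{PGL}_2(\C)\rtimes\mathbb Z/2$ be the group of M\"obius and anti-M\"obius transformations. It acts on $\R^3$ by $g(hx)=h\,g(x)$ for $h\geq0$ and $x\in S^2$, and $O(3)\subset\Gamma$ is a homotopy equivalence. A continuous map $Y\to\Gamma$ gives an automorphism of the $\R$-scheme $X_Y$, conjugate-linear where it reverses orientation. It acts on $\Tors(X_Y)$, because $G$-torsors are $G_\R$-torsors on the underlying $\R$-scheme.

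Let $\Poly$ be the category of nonempty compact convex polytopes and all continuous maps. The letters $S,T$ denote objects of $\Poly$.
\end{notation}

\subsection{Hecke stacks in continuous families}

\begin{defin}
A \emph{family of discs} over $T$ is a family $U_t=g(t)\D$ with $g:T\to\Gamma$ continuous. A \emph{divisor} in $U$ is a continuous map $D:T\to\mathrm{Sym}^d(S^2)$, $d\geq0$, with $D_t\subset U_t$.

For $Y\to T$, it defines a relative effective Cartier divisor on $X_Y$. We write $\widehat X_D$ for the spectrum of the completed ring of functions along it. If $U=\D$, then $D$ is cut out by a monic $f\in C(T)[z]$ and $\widehat X_D=\Spec C(Y)[z]^\wedge_f$.

Let $Z$ be $X_Y$, or $\widehat X_{D'}$ with $D'\geq D$. A \emph{modification at $D$}, written $P\dashrightarrow P'$, is an isomorphism over $Z\setminus D$ between two torsors on $Z$. It is \emph{bounded} if the induced map of $\rho$-associated vector bundles and its inverse have poles at most $D$. This can be checked on $\widehat X_D$. We write $\Hck_D$ and $\Hck_D^\glob$ for the stacks over $T$ of bounded modifications at $D$, on $\widehat X_D$ and on $X_Y$ respectively.
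\end{defin}

\begin{recall}\label{BD}
By smoothness of $G$, torsors on $\widehat X_D$ are trivial locally on $Y$. Hence $\Hck_D=G_{\cO,D}\backslash\Gr_D$, where $G_{\cO,D}(Y)=G(\widehat X_D)$. Here $\Gr_D\to T$ is a base change of a bounded Beilinson--Drinfeld Grassmannian, and is proper \cite[\S3.1]{Zhu}. By Recall \ref{BL}, the bounded modifications of any torsor on $Z$ are also parametrized by $\Gr_D$, locally on $Y$.

The action on $\Gr_D$ factors through the smooth finite-dimensional group $G_{2D}$ of maps from the subscheme $2D$ to $G$. The exponential map contracts the kernel of $G_{\cO,D}\to G_{2D}$. So Lemma \ref{homotopy}(c) gives
\begin{equation}\label{finite-level}
\Shv(\Hck_D)\simeq\Shv(G_{2D}\backslash\Gr_D).
\end{equation}
For $T=\mathrm{pt}$ and $D=N\cdot0$ with $N\geq1$, we get $\Hck^{(N)}=G_\cO\backslash\Gr^{(N)}$. Equivariant sheaves are locally constant on orbits, so $\Sph^{(N)}:=\Shv(\Hck^{(N)})$ is the $N$-th term of Definition \ref{def-sph} for $\cE=\Sp$. We put $\Sph^b=\bigcup_N\Sph^{(N)}$.
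\end{recall}

\begin{defin}
Let $h_0,h_1:\Hck^\glob_D\to T\times\Bun$ send $P\dashrightarrow P'$ to $P$ and to $P'$, and let $\ell:\Hck^\glob_D\to\Hck_D$ be restriction. The \emph{Hecke action} of $F\in\Shv(\Hck_D)$ on $m\in\Shv(T\times\Bun)$ is
\[
F\star m=h_{1!}(\ell^*F\otimes h_0^*m).
\]
Let $\bv$ be the extension by zero of the constant sheaf $\bS$ from the open substack $BG\subset\Bun$ of trivial bundles, or its pullback to $T\times\Bun$. The \emph{Radon transform} is $\Phi(F)=F\star\bv$.
\end{defin}

\subsection{The operad of cells}

\begin{defin}
A \emph{cell} over $T$ is a subset of $T\times\R^3$ of one of two kinds:
\begin{itemize}
\item a \emph{ball} $T\times\{|v|<r\}$, with $0<r<\infty$;
\item a \emph{box} $\{(t,hx)\mid x\in U_t,\ a<h<b\}$, with $U$ a family of discs and $0<a<b<\infty$.
\end{itemize}
We call $(a,b)$ the \emph{heights} of the box. Radii and heights do not depend on $t$.

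The operad in sets $\Cell$ has as colours the pairs $c=(T,C)$, with $C$ a cell over $T$. An operation $((T_i,C_i))_i\to(T,C)$ consists of continuous maps $f_i:T\to T_i$ and $g_i:T\to\Gamma$ such that the cells $g_i\cdot f_i^*C_i$ are pairwise disjoint and contained in $C$. Composition is $(f,g)\circ(f',g')=(f'f,\ g\cdot(g'f))$.

In the variant $\Celld$, every box carries in addition a divisor in its family of discs. When the target of an operation is a box, we require $D\geq\sum_i g_if_i^*D_i$.
\end{defin}

A box contains no ball, and an operation has at most one ball among its inputs. Two disjoint boxes have disjoint heights, or else disjoint discs over every $t$.

Cells are families of topological $3$-disks, so there is a map of $\infty$-operads $\gamma:\Cell\to\Disk_3$. It is constructed in Appendix \ref{app-B}, where we prove the following.

\begin{prop}\label{approx}
In any symmetric monoidal $\infty$-category, restriction along $\gamma$ identifies $\Disk_3$-algebras with the $\Cell$-algebras on which all unary operations act by equivalences.
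\end{prop}

\subsection{The Hecke stacks as an algebra in correspondences}

\begin{construction}\label{fields}
Let $\alpha:(c_i)_i\to c$ be an operation of $\Celld$. Using $(f_i,g_i)$, regard the inputs as living over the base $T$ of $c$, and let $Y\to T$ be a test space.
\begin{itemize}
\item If $c$ is a box with divisor $D$ and heights $(a,b)$, put $Z=\widehat X_D$ and $H^\alpha=[a,b]$.
\item If $c$ is a ball of radius $r$, put $Z=X_Y$ and $H^\alpha=[r_0,r]$. Here $r_0$ is the radius of the input ball if there is one, and $0$ otherwise.
\end{itemize}
For a closed interval $J\subset H^\alpha$, possibly a point, let $Z^\alpha_J\subset Z$ be the complement of the divisors of those input boxes whose heights meet $J$. An \emph{$\alpha$-torsor} is an object of $\lim_J\Tors(Z^\alpha_J)$. Concretely, it consists of a torsor $P_h$ on $Z^\alpha_{\{h\}}$ for each $h\in H^\alpha$, and a transitive system of isomorphisms $P_h\simeq P_{h'}$ over $Z^\alpha_{[h,h']}$. If $0\in H^\alpha$, we require $P_0$ to lie in $BG\subset\Bun$. Let $\tHck(\alpha)$ be the stack of $\alpha$-torsors.

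Put $\tHck(c)=\tHck(\id_c)$. For a ball this is $T\times\Bun$. For a box it is the stack of all modifications at $D$ on $\widehat X_D$.

For a composite $\alpha\beta=\alpha\circ(\beta_i)_i$ there are maps of $\R$-schemes
\[
Z^\alpha_J\to Z^{\alpha\beta}_J\quad(J\subset H^\alpha),\qquad Z^{\beta_i}_J\to Z^{\alpha\beta}_J\quad(J\subset H^{\beta_i}).
\]
The first is an open immersion. Indeed, an input box of $\beta_i$ lies below $H^\alpha$ if $c_i$ is a ball, and has heights and divisor contained in those of $c_i$ if $c_i$ is a box. The second is induced by $g_i$. It exists because a box disjoint from $c_i$ has heights disjoint from $H^{\beta_i}$, or divisor disjoint from that of $c_i$. These maps are strictly compatible with further composition. Restriction of torsors therefore gives coherent squares
\begin{equation}\label{segal}
\begin{tikzcd}
\tHck(\alpha\beta)\arrow[r]\arrow[d]&\tHck(\alpha)\arrow[d]\\
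\prod_i\tHck(\beta_i)\arrow[r]&\prod_i\tHck(c_i).
\end{tikzcd}
\end{equation}
More precisely, $\tHck$ is a symmetric monoidal functor from the twisted arrow category of the symmetric monoidal envelope of $\Celld$ to stacks.
\end{construction}

\begin{lem}\label{gluing}
The square \eqref{segal} is Cartesian.
\end{lem}
\begin{proof}
By pasting squares, we may assume that only one operation $\beta=\beta_i$ is not an identity. By transitivity, the data over an interval of heights amount to the data below and above any intermediate height $h$, with an identification of the two torsors $P_h$. If $c_i$ is a ball, cutting at its radius proves the claim.

Suppose that $c_i$ is a box with heights $(a,b)$ and divisor $D_i$. Cut at $a$ and $b$. Below $a$ and above $b$, the diagrams $Z^\alpha_J$ and $Z^{\alpha\beta}_J$ coincide. For $J\subset[a,b]$, consider
\[
\begin{tikzcd}
Z^{\id_{c_i}}_J\arrow[r]\arrow[d]&Z^\beta_J\arrow[d]\\
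Z^\alpha_J\arrow[r]&Z^{\alpha\beta}_J.
\end{tikzcd}
\]
If $J$ is $\{a\}$ or $\{b\}$, the horizontal maps are isomorphisms. Otherwise they are the complements of $D_i$. Moreover $Z^\beta_J=Z^{\alpha\beta}_J\times_Z\widehat X_{D_i}$, since the other input boxes of $\alpha$ at these heights have divisors disjoint from $D_i$. In either case $\Tors$ takes the square to a Cartesian one, by Recall \ref{BL}. Now pass to the limit over $J$ and sheafify.
\end{proof}

\begin{rem}[Chains]\label{chains}
Consider a unary operation which only enlarges the heights of a box. Both legs of its correspondence are isomorphisms. By Lemma \ref{gluing}, shrinking the heights of the inputs therefore does not change the correspondence $\prod_i\tHck(c_i)\leftarrow\tHck(\alpha)\to\tHck(c)$.

Shrink them until they are disjoint, and number the input boxes from bottom to top. An $\alpha$-torsor is then a chain
\[
P^0\dashrightarrow P^1\dashrightarrow\dots\dashrightarrow P^n
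\]
of torsors on $Z$, whose $i$-th step is a modification at $D_i$, with $P^0\in BG$ if $0\in H^\alpha$. Thus we recover the usual convolution and action diagrams. Two boxes with overlapping heights can be put in either order.
\end{rem}

\begin{thm}\label{corr}
Put $\Hck(c)=T\times\Bun$ for a ball and $\Hck(c)=\Hck_D$ for a box. Let $\Hck(\alpha)\subset\tHck(\alpha)$ be the preimage of $\prod_i\Hck(c_i)$. The diagrams
\[
\textstyle\prod_i\Hck(c_i)\longleftarrow\Hck(\alpha)\longrightarrow\Hck(c)
\]
form a $\Celld$-algebra in correspondences of stacks with representable right leg.
\end{thm}
\begin{proof}
In a chain of bounded modifications, the composite has poles at most $\sum D_i$. So the right leg does land in $\Hck(c)$. It follows that $\Hck$ is a subfunctor of $\tHck$ and that \eqref{segal} remains Cartesian for it.

The map recording $P^n$ exhibits $\Hck(\alpha)$ as an open substack of a tower of locally trivial fibrations, with fibres $\Gr_{D_i}$, over the stack of torsors on $Z$. Thus $\Hck(\alpha)$ is representable over that stack. So is $\Hck(c)$, and hence the right leg is representable.

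A $k$-simplex of the $\infty$-category of correspondences is a diagram indexed by the twisted arrow category of $[k]$, with Cartesian squares and right legs in the prescribed class. We have attached such a diagram to each $k$-simplex of the envelope of $\Celld$, compatibly with simplicial operators and products. This is a symmetric monoidal functor from the envelope to correspondences, cf.\ \cite[\S2]{HHLN}.
\end{proof}

\begin{construction}\label{big}
Applying $\Shv$ (Recall \ref{six}) gives a $\Celld$-algebra in $\Cat$ with its Cartesian structure. Equivalently, it is a functor $\Celld^\otimes\to\Cat$ taking lists of colours to products \cite[\S2.4.2]{HA}.

The functor $\Celld^\otimes\to\Cell^\otimes$ is a coCartesian fibration: an operation carries the divisors $D_i$ to $\sum g_if_i^*D_i$. Its fibres are products of filtered posets. Left Kan extension along it is thus computed by filtered colimits, and gives a $\Cell$-algebra $\cK$ with
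\[
\cK(T,\text{ball})=\Shv(T\times\Bun),\qquad \cK(T,\text{box})=\colim_{D\subset U}\Shv(\Hck_D).
\]
By Remark \ref{chains}, an operation with target a ball acts as follows. It first pulls back and twists its inputs by $(f_i,g_i)$, and then forms $F_n\star\dots\star F_1\star m$, where $m=\bv$ if there is no input ball. In particular, Hecke operators supported in disjoint families of discs commute.
\end{construction}

\section{The Radon transform}\label{sec-3}

With field coefficients the result of this section is well known; see \cite{Laf}, and \cite{Yun,NY} for flag varieties. We give a proof valid over the sphere spectrum. Like the usual proofs, it rests on contraction by loop rotation.

\begin{notation}
For a dominant coweight $\lambda$, let $P_\lambda$ be the torsor on $X$ defined by $z^\lambda\in\Gr$. By Grothendieck's theorem these represent the isomorphism classes of points of $\Bun$. Let
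\[
i_\lambda:B\mathrm{Aut}(P_\lambda)\to\Bun,\qquad j_\lambda:G_\cO\backslash\Gr_\lambda\to\Hck^{(N)}\quad(N\gg0)
\]
be the locally closed strata, where $\Gr_\lambda=G_\cO z^\lambda$. Let $M_\lambda\subset G$ be the centralizer of $\lambda$. Both strata classify a semidirect product of $M_\lambda$ with a pro-unipotent group. By Lemma \ref{homotopy}(c), restriction identifies sheaves on either stratum with $\Shv(BM_\lambda)$.

Let $\cM\subset\Shv(\Bun)$ consist of the sheaves whose stalk at $P_\lambda$ vanishes for all but finitely many $\lambda$. Let $\Bun^{(N)}$ be the open substack where the $\rho$-associated bundle is a sum of line bundles with degrees in $[-N,N]$. Its points are the $P_\lambda$ with $z^\lambda\in\Gr^{(N)}$.
\end{notation}

\begin{lem}\label{radon1}
There is an invertible sheaf $\tau_\lambda$ on $BM_\lambda$ and a natural equivalence $\Phi(j_{\lambda*}L)\simeq i_{\lambda!}(L\otimes\tau_\lambda)$.
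\end{lem}
\begin{proof}
Fix a dominant $\nu$ and take $N$ large. The torsor $P_\nu$ is trivialized away from $0$. This identifies the fibre of $h_1$ over $P_\nu$ with $z^\nu\Gr^{(N)}\subset\Gr$, equivariantly for $M_\nu$. On this fibre, $\ell$ is the quotient map $z^\nu\Gr^{(N)}\cong\Gr^{(N)}\to\Hck^{(N)}$ followed by inversion of modifications. So the strata pull back to translates by $z^\nu$ of Schubert cells, which are stable under loop rotation, and this pullback commutes with $j_{\lambda*}$. The base point $1\in\Gr$ lies over the stratum $\nu$.

The locus $\Omega\subset z^\nu\Gr^{(N)}$ where the source bundle is trivial is the intersection with the big cell $\ker(G(\C[z^{-1}])\to G)$. The coefficients of $\rho(g)-1$ embed $\Omega$ as a closed subvariety of a vector space, which loop rotation contracts to the base point. Let $e:BM_\nu\to M_\nu\backslash\Omega$ be the inclusion of that point. By base change and Lemma \ref{contraction},
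\[
\Phi(F)|_{BM_\nu}\simeq e^!\big(F|_{M_\nu\backslash\Omega}\big).
\]
Take $F=j_{\lambda*}L$. For $\nu\neq\lambda$ the right side vanishes. For $\nu=\lambda$ it is the costalk of a locally constant sheaf on a manifold, namely $L$ tensored with the inverse of the tangent sphere.
\end{proof}

\begin{lem}\label{radon2}
If $\mu\ne\lambda$, the mapping spectrum $\Hom(\Phi(j_{\mu!}L'),i_{\lambda!}L)$ vanishes for all $L,L'$.
\end{lem}
\begin{proof}
We have $\Phi(j_{\mu!}L')=\pi_!L'$, where $\pi:G\backslash\Gr_\mu\to\Bun$. The source of $\pi$ is open in a stratum of $\Hck^\glob_{N\cdot0}$, and $h_1$ makes that stratum a fibre bundle over $\Bun$ with fibre a Schubert cell. So $\pi$ is a submersion. Hence the spectrum in question is $\Hom(L',K)$, where $K=\pi^!i_{\lambda!}L$ is the tensor product of $\pi^*i_{\lambda!}L$ with an invertible locally constant sheaf.

The bundles along an orbit of loop rotation are all isomorphic, so $K$ is locally constant on these orbits. Let $q:\Gr_\mu\to Gz^\mu$ be the usual $G$-equivariant affine bundle, contracted by loop rotation onto its section $e$. By Lemma \ref{homotopy}(b), $L'\simeq q^*e^*L'$. By Lemma \ref{contraction},
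\[
\Hom(L',K)\simeq\Hom(e^*L',q_*K)\simeq\Hom(e^*L',e^*K).
\]
Finally $e^*K=0$, because $\pi$ sends $Gz^\mu$ to $P_\mu$.
\end{proof}

\begin{thm}\label{radon}
The functor $\Phi:\Sph^b\to\cM$ is an equivalence. It identifies $\Sph^{(N)}$ with the sheaves extended by zero from $\Bun^{(N)}$.
\end{thm}
\begin{proof}
Fix $F=j_{\lambda*}L$ and consider $\Hom(F',F)\to\Hom(\Phi F',\Phi F)$. If $F'=j_{\mu!}L'$ with $\mu\neq\lambda$, both sides vanish by Lemmas \ref{radon1} and \ref{radon2}. If $F'=j_{\lambda*}L'$, the map is an equivalence by Lemma \ref{radon1}, since $j_{\lambda*}$ and $i_{\lambda!}$ are fully faithful. For general $F'$, the fibre of $F'\to j_{\lambda*}j_\lambda^*F'$ is a finite extension of sheaves of the first kind. So the map is always an equivalence.

Every object of $\Sph^{(N)}$ is a finite extension of sheaves $j_{\lambda*}L$. Every sheaf on $\Bun^{(N)}$ is a finite extension of sheaves $i_{\lambda!}L$, with the same range of $\lambda$. This gives full faithfulness and the essential image.
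\end{proof}

\section{The \texorpdfstring{$\Disk_3$}{Disk3}-structure}\label{sec-4}

\subsection{Admissible sheaves}

Let $\cM(T)\subset\Shv(T\times\Bun)$ be the essential image of $\cM$ under pullback. By Lemma \ref{homotopy}, it is equivalent to $\cM$.

\begin{lem}\label{twist}
Let $W$ be $T$ or $T\times(0,1]$, and let $g:W\to\Gamma$ be continuous. The induced automorphism of $W\times\Bun$ preserves the class of sheaves pulled back from $\cM$.
\end{lem}
\begin{proof}
This is clear for constant $g$, so we may assume that $g$ takes values in $\mathrm{PGL}_2(\C)$. Each $P_\lambda$ is induced from the $\mathrm{SL}_2$-equivariant line bundle $\cO(1)$. Hence the family $g(w)^*P_\lambda$ is constant locally on $W$. Apply Lemma \ref{homotopy}(b).
\end{proof}

\begin{defin}
A sheaf $F$ on $\Hck_D$ is \emph{admissible} if $F\star\cM(T)\subset\cM(T)$. Let $\cB(c)\subset\cK(c)$ be $\cM(T)$ if $c$ is a ball, and the full subcategory of admissible sheaves if $c$ is a box.
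\end{defin}

These subcategories are stable under base change, and under twisting by Lemma \ref{twist}. We have $\bv\in\cM(T)$, and the value of an operation on boxes acts on $\Shv(T\times\Bun)$ by the composite of the actions of its inputs. Hence $\cB$ is a $\Cell$-subalgebra of $\cK$.

\begin{lem}\label{criterion}
A sheaf $F$ on $\Hck_D$ is admissible if and only if $\Phi(F)\in\cM(T)$.
\end{lem}
\begin{proof}
Only sufficiency needs proof, and we may assume $D\subset\D$. Apply Theorem \ref{radon} at the point $\infty$. It shows that every $m\in\cM(T)$ has the form $F'\star\bv$, with $F'$ a constant family of spherical sheaves at $\infty$. Such an $F'$ is admissible, because $F'\star\Phi(F'')\simeq\Phi(F'\star F'')$ for all spherical sheaves $F''$ at $\infty$. Since $F$ and $F'$ are supported in disjoint discs,
\[
F\star m\simeq F\star F'\star\bv\simeq F'\star\Phi(F)\in\cM(T).\qedhere
\]
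\end{proof}

\begin{construction}
For a colour $c=(T,C)$, put $c\times S=(T\times S,C\times S)$. The algebras $\cB(-\times S)$ form a diagram indexed by $S\in\Poly^\op$. Define
\[
\cA(c)=\colim_{S\in\Poly^\op}\cB(c\times S)\in\Cat.
\]
This colimit is sifted (Lemma \ref{concordance}), so $\cA$ is a $\Cell$-algebra. Its value on a ball is $\cM$. It is the analogue for $\infty$-categories of the space of concordance classes of \cite{MW}.
\end{construction}

\subsection{Specialization to a point}

In this subsection all boxes have $U=\D$ and fixed heights. Write $\cB(T,D)$ for the admissible sheaves on $\Hck_D$, and consider the map, natural in $T$,
\[
\iota:\cB_0(T):=\colim_{N\geq1}\cB(T,N\cdot0)\longrightarrow\cB(T):=\colim_{0\neq D\subset\D}\cB(T,D).
\]

\begin{lem}\label{one-point}
The functor $\Phi$ is conservative on $\Shv(T\times\Hck^{(N)})$. Pullback and $\Phi\iota$ are equivalences $\Sph^b\simeq\cB_0(T)\simeq\cM(T)$.
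\end{lem}
\begin{proof}
Conservativity can be checked over the points of $T$, where it follows from Theorem \ref{radon}. Let $p$ denote projection along $T$. Then $\Phi$ commutes with $p^*$ and with $p_*=p_!$. So pulled back sheaves are admissible, by Lemma \ref{criterion}.

Conversely, let $F$ be admissible and let $F'$ be the cofibre of $p^*p_*F\to F$. Then $\Phi F'\in\cM(T)$ and $p_*\Phi F'\simeq\Phi p_*F'=0$. Hence $\Phi F'=0$, and $F'=0$.
\end{proof}

\begin{construction}[Nearby cycles]\label{nearby}
For a nonzero divisor $D\subset\D$ over $T$, define a divisor $\widetilde D$ over $T\times[0,1]$ by letting $\widetilde D_{t,s}$ be the image of $D_t$ under $z\mapsto sz$. At $s=0$ it is $\deg(D)\cdot0$. Write $j$ for the inclusion of the locus $s>0$ in any stack over $[0,1]$.

Over this locus, dilation identifies $\Hck_{\widetilde D}$ with $\Hck_D\times(0,1]$. For a sheaf $F$ on $\Hck_D$, let $F^\circ$ be its pullback to this product, and put
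\[
\psi(F)=(j_*F^\circ)|_{s=0}.
\]
\end{construction}

\begin{lem}\label{extension}
Call a sheaf $K$ \emph{$*$-extended} if $K\to j_*j^*K$ is an equivalence. If $K\in\Shv(\Hck_{\widetilde D})$ is $*$-extended, then so is $\Phi(K)$.
\end{lem}
\begin{proof}
By \eqref{finite-level}, regard $K$ as a sheaf on $\cY=G_{2\widetilde D}\backslash\Gr_{\widetilde D}$, a stack with an atlas. As $h_1$ is proper,
\[
\Phi(K)=h_{1*}(\ell,h_0)^*(K\boxtimes\bv),\qquad(\ell,h_0):\Hck^\glob_{\widetilde D}\to\cY\times\Bun.
\]
We check that each of the three steps preserves $*$-extended sheaves.

On a smooth chart $W\to\Bun$, the sheaf $\bv$ is the fibre of $\bS_W\to\bS_{W'}$ for a closed subvariety $W'\subset W$. Both varieties have a basis of contractible open sets. So $K\boxtimes\bv$ is $*$-extended by Lemma \ref{base-change}.

The stack $\Hck^\glob_{\widetilde D}$ is the fibre product of $\cY$ and $T\times[0,1]\times\Bun$ over $BG_{2\widetilde D}$. Thus $(\ell,h_0)$ is a base change of the relative diagonal of $BG_{2\widetilde D}$. It is a submersion, and Lemma \ref{base-change} applies again.

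Finally, $h_{1*}$ commutes with $j_*$.
\end{proof}

\begin{prop}\label{kappa}
There is a functor $\kappa:\cB(T)\to\cB(T\times[0,1])$, natural in $T$, with natural equivalences $\kappa|_{s=1}\simeq\id$ and $\kappa|_{s=0}\simeq\iota\psi$. Here $\psi:\cB(T)\to\cB_0(T)$ is also natural in $T$.
\end{prop}
\begin{proof}
Let $\widetilde\cB(T,D)\subset\cB(T\times[0,1],\widetilde D)$ be the full subcategory of those admissible sheaves whose restriction to $s>0$ has the form $F^\circ$. These subcategories are stable under base change in $T$ and under enlarging $D$. We claim that restriction to $s=1$ is an equivalence $\widetilde\cB(T,D)\to\cB(T,D)$, with inverse $F\mapsto j_*F^\circ$.

Let $F$ be admissible. Then $\Phi(F^\circ)$ is the twist of $\Phi(F)$ by dilations, so it is pulled back from some $m\in\cM$ by Lemma \ref{twist}. By Lemma \ref{extension}, $\Phi(j_*F^\circ)\simeq j_*\Phi(F^\circ)$. This is again the pullback of $m$, by Lemma \ref{homotopy}(a) for the intervals $(0,\varepsilon)$. Hence $j_*F^\circ$ is admissible by Lemma \ref{criterion}. So $F\mapsto j_*F^\circ$ is a fully faithful section of the restriction functor.

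Now let $K\in\widetilde\cB(T,D)$. The unit $K\to j_*j^*K$ is a map of admissible sheaves. Its image under $\Phi$ is a map in $\cM(T\times[0,1])$ which is invertible for $s>0$, hence everywhere. Over $s=0$, the functor $\Phi$ is conservative by Lemma \ref{one-point}. So the unit is an equivalence, and the claim follows.

Define $\kappa$ as
\[
\cB(T)\xleftarrow{\ \sim\ }\colim_D\widetilde\cB(T,D)\longrightarrow\cB(T\times[0,1]).
\]
Both arrows are natural in $T$. Restriction to $s=0$ factors naturally through $\cB_0(T)$, since there $\widetilde D$ is a multiple of $0$.
\end{proof}

\begin{thm}\label{loc-const}
Every unary operation of $\Cell$ acts on $\cA$ by an equivalence. For a box $c$ with $U=\D$, the functor $\iota$ induces an equivalence $\Sph^b\simeq\cA(c)$, with inverse induced by $\psi$.
\end{thm}
\begin{proof}
Replace $T$ by $T\times S$ and take the colimit over $S$. Then $\Phi\iota$ is an equivalence by Lemma \ref{one-point}, and $\iota\psi\simeq\id$ by Proposition \ref{kappa} and Lemma \ref{concordance}. So $\iota$ and $\Phi$ induce equivalences.

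Every box is isomorphic in $\Cell$ to one with $U=\D$. Hence every inclusion of a box in a ball acts by an equivalence. Unary operations between balls do so too, by Lemma \ref{twist}. An operation from a box to a ball is a composite of these two kinds. The case of two boxes follows by two-out-of-three.
\end{proof}

\subsection{Main result}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{approx} and Theorem \ref{loc-const}, $\cA$ is a $\Disk_3$-algebra in $\Cat$ with underlying $\infty$-category $\Sph^b\simeq\cM$. We first check the three properties for $\cA$.

(1) Consider the boxes over a point with $U=\D$, and the operations with all $g_i=1$. They form the operad of relatively compact open intervals in $\R_{>0}$, on which $\gamma$ factors through $\E_1$. Restrict to the divisors $N\cdot0$. By Remark \ref{chains}, Theorem \ref{corr} then becomes the usual system of convolution diagrams, and $\iota$ is a map of algebras.

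(2) A configuration of little discs $g_i(z)=r_iz+x_i$ is an operation on one such box. It sends $(F_i)$ to the external product of the sheaves $g_{i*}F_i$ on $\Hck_{\sum Nx_i}=\prod_i\Hck_{Nx_i}$. By Theorem \ref{loc-const}, the corresponding object of $\Sph^b$ is
\[
\psi(g_{1*}F_1\boxtimes\dots\boxtimes g_{n*}F_n).
\]
This is the sheaf of nearby cycles as the points $sx_i$ collide.

(3) The action of $\Gamma\simeq\Top(3)$ on the underlying $\infty$-category can be read on unit balls, as in the last step of Appendix \ref{app-B}. There it is the action of the groups $C(T,\Gamma)$ on the categories $\cM(T)$, which is the geometric one. Rotations about $0$ and complex conjugation preserve $\D$ and $0$. They act on $\cB_0$ by loop rotation and by the real structure of $\Gr$ respectively.

We now pass to presentable $\infty$-categories. Configuration spaces of $\R^3$ are connected. So every operation of $\Disk_3$ acts, up to equivalence, by a convolution preceded by complex conjugation in some variables. It therefore sends $\prod_i\Sph^{(N_i)}$ to $\Sph^{(\sum N_i)}$ and preserves colimits in each variable.

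It follows that the full subcategories $\Sph^{(N)}$, $N\geq0$, form a $\Disk_3$-algebra in $\mathrm{Fun}((\mathbb N,\leq),\Prl)$ for Day convolution \cite[\S2.2.6]{HA}. The colimit functor to $\Prl$ is symmetric monoidal, and we obtain $\Sph(G;\Sp)^\otimes$. By Theorem \ref{radon}, its underlying $\infty$-category is the colimit of the $\Shv(\Bun^{(N)})$ along extension by zero, which is $\Shv(\Bun)$.

Finally, apply the symmetric monoidal functor $-\otimes\cE:\Prl\to\Prl_\cE$. By Recall \ref{six}, it takes $\Sph^{(N)}$ to $\mathrm{Cons}_{G_\cO}(\Gr^{(N)};\cE)$, and $\Shv(\Bun)$ to $\Shv(\Bun;\cE)$.
\end{proof}

\subsection{There is no fourth direction}\label{sec-sharp}

The binary operations of $\E_3$ form a $2$-sphere, which becomes null-homotopic in $\E_4(2)\simeq S^3$. We compute a family of binary products and show that it is not constant.

Let $L$ be the locally constant sheaf on $BG$ whose stalk at a torsor $P$ is $\Sigma^\infty_+P$. Let $\ev:S^2\times\Bun\to BG$ be evaluation. Let $m_N\in\cM$ be the extension by zero of the constant sheaf on $\Bun^{(N)}$.

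\begin{lem}\label{family}
The family $S^2\to\cM^\simeq$, $x\mapsto\ev_x^*L\otimes m_N$, factors through the map $\E_3(2)\to\cM^\simeq$ which evaluates a binary operation on $(i_{0!}L,m_N)$.
\end{lem}
\begin{proof}
Consider the suboperad of $\Cell$ with base a point and all $g_i=1$. Its operations are inclusions of open subsets of $\R^3$. So on it $\gamma$ factors through $\E_{\R^3}\simeq\E_3$ \cite[\S5.4.5]{HA}.

Let $\mathcal U$ be the poset of round discs in $S^2$. For $U\in\mathcal U$, let $c_U$ be the box with heights $(1,2)$, and let $b_r$ be the ball of radius $r$. The operations $(c_U,b_1)\to b_2$ give a map $|\mathcal U|\to\E_3(2)$. Here the inputs are identified with $b_2$ by the inclusions, and $c_U\subset b_2$ acts by $\Phi$.

For a continuous map $x:S\to U$, let $\delta_x$ be the sheaf on $\Hck_x$ obtained by pulling $L$ back to the closed substack $BG_{\cO,x}$ of trivial modifications and extending by zero. By base change,
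\[
\delta_x\star m\simeq\ev_x^*L\otimes m,
\]
naturally in $(S,x)$. So $\delta_x$ is admissible by Lemma \ref{homotopy}(b). By Lemma \ref{concordance}, these sheaves give maps $\delta:\Sing(U)\to\cA(c_U)^\simeq$, natural in $U$.

The restriction of $\ev$ to $S^2\times BG$ is the projection. Hence $\Phi\delta$ is constant with value $i_{0!}L$, compatibly in $U$. So over $\Sing(U)$, the family in the statement is the value of $(c_U,b_1)\to b_2$ on $(i_{0!}L,m_N)$. The required factorization is
\[
S^2\simeq\colim_{U\in\mathcal U}\Sing(U)\longrightarrow|\mathcal U|\longrightarrow\E_3(2).\qedhere
\]
\end{proof}

\begin{lem}\label{nonconstant}
Suppose that $G\neq1$ and $\cE\ne0$. There is a map $Y\to\Gr$, with $Y$ a point or $S^2$, such that the local system $\ev^*L\otimes\mathbf 1_\cE$ on $S^2\times Y$ is not constant.
\end{lem}
\begin{proof}
The $\E_\infty$-ring $R=\mathrm{End}(\mathbf 1_\cE)$ is nonzero. By \cite{MNN}, an element of $\pi_*R$ is nilpotent if its image in $H_*(R;k)$ is nilpotent for every prime field $k$. Applying this to $1$, we find a prime field $k$ with $H_*(R;k)\neq0$.

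Let $d>0$ be minimal with $H_d(G;k)\ne0$. If $\pi_1(G)\otimes k\neq0$, then $d=1$. Otherwise $G$ is semisimple and has the $k$-homology of its universal cover. That cover is $2$-connected, with $\pi_3$ free of positive rank, so $d=3$. In both cases some $u\in\pi_d(G)$ has nonzero image $\bar u\in H_d(G;k)$.

The universal bundle on $S^2\times\Gr$ is trivialized along $\{\infty\}\times\Gr$, and the resulting map $\Gr\to\Omega^2BG$ is a weak equivalence \cite[\S8.6]{PS}. Represent $u$ by $Y\to\Gr$, with $Y$ a point if $d=1$ and $Y=S^2$ if $d=3$. Let $Q\to S^2\times Y$ be the associated principal bundle. Its classifying map sends the fundamental class to the Hurewicz image of $u\in\pi_{d+1}(BG)$. Hence the fundamental class transgresses to $\pm\bar u$ in the Serre spectral sequence. So $H_d(G;k)\to H_d(Q;k)$ is not injective.

The colimit of $\ev^*L$ over $S^2\times Y$ is $\Sigma^\infty_+Q$. Suppose that $\ev^*L\otimes\mathbf 1_\cE$ is constant. Then the inclusion of a stalk in the colimit, $\Sigma^\infty_+G\otimes\mathbf 1_\cE\to\Sigma^\infty_+Q\otimes\mathbf 1_\cE$, has a retraction. Both suspension spectra are finite, so applying $\Hom(\mathbf 1_\cE,-)$ gives a retraction of $\Sigma^\infty_+G\otimes R\to\Sigma^\infty_+Q\otimes R$. Therefore
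\[
H_*(G;k)\otimes_kH_*(R;k)\longrightarrow H_*(Q;k)\otimes_kH_*(R;k)
\]
is injective, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $Y$ as in Lemma \ref{nonconstant}, and $N$ such that $Y$ maps to $\Bun^{(N)}$. The functor $-\otimes\mathbf 1_\cE:\Sph(G;\Sp)\to\Sph(G;\cE)$ is $\E_3$-monoidal.

Suppose that the $\E_3$-structure of the target extends to $\E_4$. By Lemma \ref{family}, the family $x\mapsto\ev_x^*L\otimes m_N\otimes\mathbf 1_\cE$ then factors through $\E_4(2)\simeq S^3$, so it is constant. Restricting to $Y$, we find that the local system $\ev^*L\otimes\mathbf 1_\cE$ on $S^2\times Y$ is pulled back from its restriction to $\{\infty\}\times Y$. That restriction is constant, because the bundle is trivialized there. This contradicts Lemma \ref{nonconstant}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
Stratified algebraic varieties can be triangulated. So the stalks of a convolution are finite limits of tensor products of stalks, and the stalks of $j_{\lambda*}L'$ are finite limits of stalks of $L'$. Hence $\Sph(G;\cE)^{\mathrm{loc.c}}$ contains the unit and is stable under convolution and complex conjugation. It is thus a full $\Disk_3$-monoidal subcategory, and its Ind-completion is $\Disk_3$-monoidal \cite[\S4.8.1]{HA}.

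By Lemma \ref{radon1}, the sheaves $\Phi^{-1}(i_{0!}L)$ and $\Phi^{-1}(m_N)$ have finite stalks. So after tensoring with $\mathbf 1_\cE$ they lie in the small category, which is full in the renormalized one. The proof of Theorem \ref{sharp} therefore applies to both.
\end{proof}

\appendix

\section{Recollections and complements on sheaves}\label{app-A}

\subsection{Topological stacks}

A \emph{test space} is a second countable, locally compact Hausdorff space which is locally of finite covering dimension. A \emph{stack} is a sheaf of groupoids on test spaces, for open covers. A map of stacks is \emph{representable} if its base change to any test space is a test space. It is a \emph{submersion} if, in addition, these base changes are locally projections $Y\times\R^n\to Y$. An \emph{atlas} is a surjective submersion from a test space.

\begin{recall}\label{six}
For a test space $Y$, let $\Shv(Y)$ be the $\infty$-category of sheaves of spectra. Stalks detect equivalences, by the dimension hypothesis \cite[\S7.2]{HTT}. These categories carry six operations. For a submersion $f$, the functor $f^*$ has a left adjoint, and $f^!$ is $f^*$ tensored with an invertible locally constant sheaf \cite{Vol}.

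For a stack put $\Shv(\cY)=\lim_{Y\to\cY}\Shv(Y)$. This extends to a lax symmetric monoidal functor on correspondences with representable right leg, sending $\cY\xleftarrow{p}\mathcal Z\xrightarrow{q}\cY'$ to $q_!p^*$; see \cite[Propositions A.5.10 and A.5.16]{Mann} and \cite[\S3]{HM}.

One has $\Shv(Y)\otimes\cE\simeq\Shv(Y;\cE)$. The same holds for a stack with an atlas. Indeed, its category of sheaves is a limit along pullbacks by submersions, hence a colimit in $\Prl$ along their left adjoints.
\end{recall}

\begin{rem}
An algebraic stack $\mathcal X$ gives a stack in our sense by sheafifying $Y\mapsto\mathcal X(C(Y))$. This construction preserves fibre products, and takes a separated scheme of finite type to its space of complex points. So it takes separated schematic maps of finite presentation to representable maps. Among these, proper maps, immersions and smooth maps go to proper maps, immersions and submersions.
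\end{rem}

\begin{recall}[{Beauville--Laszlo gluing, \cite{BL}, \cite[Lemma 2.2.11]{BC}}]\label{BL}
Let $A\to A'$ be a map of $\C$-algebras. Let $f\in A$ be a nonzerodivisor in both rings, with $A/f^n\cong A'/f^n$ for all $n$. Then
\[
\Tors(A)\simeq\Tors(A[1/f])\times_{\Tors(A'[1/f])}\Tors(A').
\]
The hypotheses are stable under localizing $A$. So the statement applies to every open subscheme $W$ of one of our schemes $Z$, covered by $W\setminus D$ and $W\times_Z\widehat X_D$.
\end{recall}

\subsection{Homotopy invariance and contraction}

\begin{lem}\label{homotopy}
\begin{enumerate}
\item[(a)] Let $p:\cN\to\cY$ be a map of stacks which deformation retracts, over $\cY$, onto a section. Then $p^*$ is fully faithful.
\item[(b)] Let $\cN=W\times\cY$, where $W$ is $T$, $T\times(0,1]$ or $\R^n$. The image of $p^*$ consists of the sheaves which are locally constant on every $W\times\{y\}$.
\item[(c)] Suppose that $\cY'\to\cY$ is, locally on $\cY$, the classifying stack of a group $\cN$ as in (a). Then $\Shv(\cY)\simeq\Shv(\cY')$.
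\end{enumerate}
\end{lem}
\begin{proof}
First let $\cN=T\times\cY$. By proper base change, the unit and counit of $(p^*,p_*)$ can be tested over points of $\cY$. Locally constant sheaves on a polytope are constant, so this gives (a) and (b) in this case. The other cases of (b) follow by exhausting $W$ by polytopes.

The case $T=[0,1]$ shows that $\mathcal Z\mapsto\Map(F|_{\mathcal Z},F'|_{\mathcal Z})$ is a homotopy invariant of stacks over $\cY$. This proves (a) in general.

For (c), descent reduces us to $\cY'=B\cN$. By (a), the cosimplicial $\infty$-category $\Shv(\cN^\bullet)$ contains the constant one $\Shv(\cY)$ as a levelwise full subcategory, with equality in degree $0$. So their totalizations agree.
\end{proof}

\begin{lem}\label{base-change}
Let $f:Y'\to Y$ be a map of test spaces, and let $W$ be a test space with a basis of contractible open sets. Then $f_*$ commutes with pullback along $Y\times W\to Y$. In particular it commutes with pullback along submersions. Hence $*$-pushforwards along representable maps, and $!$-restrictions to closed substacks, can be computed on an atlas.
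\end{lem}
\begin{proof}
Compute stalks using neighbourhoods $V\times V'$ with $V'$ contractible, and apply Lemma \ref{homotopy}(a).
\end{proof}

\begin{lem}[{cf.\ \cite[Proposition 3.7.5]{KS}}]\label{contraction}
Let $\R_{>0}$ act linearly on $V=\C^n$ with positive weights. Let $q:Y\times V\to Y$ be the projection and $e$ its zero section. If $K\in\Shv(Y\times V)$ is locally constant on orbits, then $q_*K\simeq e^*K$ and $e^!K\simeq q_!K$.
\end{lem}
\begin{proof}
Let $j$ be the complement of $e$. We must show $q_*j_!j^*K=0$ and $q_!j_*j^*K=0$. Write $V\setminus0=\Sigma\times(0,\infty)$, with $\Sigma$ a sphere. By Lemma \ref{homotopy}(b), $j^*K$ is pulled back from $Y\times\Sigma$. Both extensions can be computed on $Y\times\Sigma\times[0,\infty)$, which is proper over $Y\times V$.

The first vanishing holds because, for a pulled back sheaf, restriction from $[0,\infty)$ to $0$ is an equivalence on sections. The second holds because a constant sheaf on $[0,\infty)$ has no compactly supported cohomology.
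\end{proof}

\section{Recollections and complements on operads of disks}\label{app-B}

\subsection{Concordance}

For a presheaf $F$ on $\Poly$ with values in spaces or in $\Cat$, put $|F|=\colim_{\Poly^\op}F$.

\begin{lem}\label{concordance}
The functor $|-|$ preserves finite products. The restrictions to $0$ and to $1$ induce equivalent maps $|F(-\times[0,1])|\to|F|$. For a topological space $W$, one has $|C(-,W)|\simeq\Sing(W)$.
\end{lem}
\begin{proof}
Since $\Poly$ has finite products, $\Poly^\op$ is sifted. Each endpoint gives a natural transformation $\id\to-\times[0,1]$. It identifies the corresponding restriction with the map of colimits induced by the functor $-\times[0,1]$. Finally, $\Delta^\op\to\Poly^\op$ is cofinal, because every polytope has contractible singular complex.
\end{proof}

\subsection{Cells approximate disks}

The argument follows Lurie's proof of \cite[Theorem 5.4.5.9]{HA}, with families of disks in place of disks.

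\begin{recall}[{\cite[Proposition 2.3.3.14, Theorem 2.3.3.23]{HA}}]\label{lurie}
For a colour $c$ of an $\infty$-operad $\mathcal P$, let $\mathcal P^{(n)}_{/c}$ be the $\infty$-category of $n$-ary operations with target $c$. Let $\gamma:\mathcal P\to\cD$ be a map of $\infty$-operads, where all unary operations of $\cD$ are invertible. Assume that the following are weak homotopy equivalences:
\begin{enumerate}
\item[(i)] the functors $\mathcal P^{(n)}_{/c}\to\cD^{(n)}_{/\gamma(c)}$, for all $c$ and $n$;
\item[(ii)] the functor between the $\infty$-categories of colours and unary operations.
\end{enumerate}
Then $\gamma^*$ identifies $\cD$-algebras with the $\mathcal P$-algebras which invert all unary operations.
\end{recall}

\begin{recall}[{\cite[Theorem A.3.1]{HA}}]\label{SvK}
Let $(W_a)_{a\in A}$ be a diagram of open subsets of a space $W$, indexed by a poset. If $\{a\mid w\in W_a\}$ is weakly contractible for every $w\in W$, then $\colim_a\Sing(W_a)\simeq\Sing(W)$.
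\end{recall}

\begin{construction}
Let $\cD$ be the simplicial operad with the same colours as $\Cell$, defined as follows. A $k$-simplex of operations $((T_i,C_i))_i\to(T,C)$ consists of maps $f_i:T\times\Delta^k\to T_i$ and a fibrewise open embedding $\coprod_if_i^*C_i\to C\times\Delta^k$ over $T\times\Delta^k$.

Cells are trivial $\R^3$-bundles, and polytopes are contractible. So these spaces of operations are equivalent to $\mathrm{Emb}(\coprod_n\R^3,\R^3)$, and every colour is equivalent to the unit ball over a point. Thus $\cD\simeq\Disk_3$. We let $\gamma:\Cell\to\cD$ be the evident map.
\end{construction}

\begin{proof}[Proof of Proposition \ref{approx}]
We verify the two conditions of Recall \ref{lurie}.

(i) Let $c=(T,C)$, and let $A$ be the poset of $n$-tuples of disjoint cells over $T$ contained in $C$. The inclusion $A\to\Cell^{(n)}_{/c}$ has a left adjoint, which sends an operation to $(g_if_i^*C_i)_i$. So it is a weak homotopy equivalence.

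Fix $t\in T$. As in the proof of \cite[Lemma 5.4.5.11]{HA}, the space $\cD^{(n)}_{/c}$ is the configuration space $\Conf_n(C_t)$, and the map from $|A|$ to it is
\begin{equation}\label{conf}
|A|\simeq\colim_{(C_i)\in A}\ \textstyle\prod_iC_{i,t}\longrightarrow\Conf_n(C_t).
\end{equation}
Let $W$ be the space of $n$-tuples of sections of $C\to T$, each of constant norm, which are pairwise distinct over every point of $T$. Give it the uniform topology. For $a=(C_i)\in A$, let $W_a\subset W$ be the open subset where the $i$-th section lies in $C_i$ for every $i$.

Every cell is trivialized by a map $T\to\Gamma$, which preserves norms. Contracting $T$ to $t$ then shows that evaluation at $t$ gives homotopy equivalences $W\simeq\Conf_n(C_t)$ and $W_a\simeq\prod_iC_{i,t}$. So \eqref{conf} is the map $\colim_aW_a\to W$.

A section of constant norm is either zero or nowhere zero. In the first case it has arbitrarily small balls as neighbourhoods. In the second it has arbitrarily small boxes, since its direction $T\to S^2$ lifts to $SO(3)$. As $T$ is compact, the poset $\{a\mid w\in W_a\}$ is therefore nonempty and cofiltered. Recall \ref{SvK} now shows that \eqref{conf} is an equivalence.

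(ii) Let $\mathcal J$ be the category of polytopes in which a morphism $T'\to T$ is a pair $(f:T\to T',\ g:T\to\Gamma)$. The category of colours of $\Cell$ is coCartesian over $\mathcal J$. Its fibres are the posets of cells over $T$, which are filtered because of large balls. So the projection to $\mathcal J$ is a weak homotopy equivalence, and so is its section given by unit balls.

By Lemma \ref{concordance},
\[
|\mathcal J|\simeq\colim_{T\in\Poly^\op}B\big(C(T,\Gamma)\big)\simeq B\big|C(-,\Gamma)\big|\simeq B\Gamma,
\]
where each $C(T,\Gamma)$ is regarded as a discrete group. The map from $|\mathcal J|$ to the space $B\Top(3)$ of colours of $\cD$ is induced by the action of $\Gamma$ on the unit ball. Now $O(3)\to\Gamma$ is a homotopy equivalence. So is $O(3)\to\Top(3)$, by the Smale conjecture and Cerf's theorem \cite{Hat}. This proves (ii).
\end{proof}

\end{document}
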